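\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\0}{{\boldsymbol{0}}}
\newcommand{\1}{{\boldsymbol{1}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\str}{\operatorname{str}}
\renewcommand{\th}{\operatorname{th}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{Symmetric pairs and Jacobians: a short proof}
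\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duflo and Petracci computed the Jacobian of the exponential map of a
formal symmetric superspace over any commutative $\Q$-superalgebra.
We prove their theorem by differentiating one identity in the
enveloping algebra and taking a supertrace. Their formula for
Gorelik elements follows by an integration by parts.
\end{abstract}

\maketitle
{\scriptsize \tableofcontents}

\section*{Introduction.}

In \cite{DP}, Duflo and Petracci found the Jacobian of the
exponential map of a formal symmetric superspace, and used it to
explain Petracci's formula \cite{Petracci-thesis} for certain
invariants introduced by Gorelik \cite{Gorelik}. We give short proofs
of both results, under the original hypotheses.

Let $\K$ be a commutative $\Q$-superalgebra, $\g$ a Lie
$\K$-superalgebra, and $\sigma$ an involution of $\g$. The eigenspaces
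of $\sigma$ for $1$ and $-1$ form a \emph{symmetric pair}
$\g=\h\oplus\q$. We suppose that $\q$ is free of finite rank, with
homogeneous basis $(e_i)$ and dual basis $(x^i)$. We write
$y=\sum e_ix^i$ for the \emph{generic point} of $\q$, and
$\beta:S(\g)\to U(\g)$ for the symmetrization. The pair is
\emph{unimodular} if
\begin{equation}\label{eq:unim}
\str_{\g/\h}(\ad h)=0\quad\text{for all } h\in\h .
\end{equation}

\medskip
\noindent{\bf Gorelik elements.}
The \emph{twisted adjoint action} \cite{ABF} of $\g$ in $U(\g)$ is
given by $\ad'(a)(u)=au-(-1)^{p(a)p(u)}u\,\sigma(a)$, where $p$ is the
parity. The following statement is \cite[Theorem 4.7]{DP}; in it,
functions on $\q$ act in $S(\q)$ by interior product.

\begin{theorem}\label{theo:gorelik}
Suppose that $\q$ has rank $(0,q)$ and that (\ref{eq:unim}) holds. Put
$$
J_2=\Ber_\q\left(\frac{\sh(\ad\frac y2)}{\ad\frac y2}\right).
$$
The elements of $\beta(S(\q))$ annihilated by $\ad'(\g)$ form a free
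$\K$-module with basis $\beta(J_2\,e_1\cdots e_q)$.
\end{theorem}

Gorelik's elements are the case where $\K$ is a field and
$\h=\g_\0$.

\medskip
\noindent{\bf The Jacobian.}
Let $F(G/H)$ be the algebra of functions on the formal homogeneous
space attached to $(\g,\h)$. Let $K(F(G/H))$ be its dualizing module,
and $\CK$ the twist of this module by $\Ber(\g/\h)$. The pull-back
$\beta^*$ by the exponential map identifies these two modules with
free modules of rank one over the functions on $\q$, which have
translation invariant bases $d_\q$ and $\mathbf d_\q$. The definitions
are recalled in subsections \ref{sec:ber} and \ref{sec:coord}. The
main result of Duflo and Petracci \cite[Theorems 0.2 and 4.6]{DP} is
as follows.

\begin{theorem}\label{theo:main}
Let $\g=\h\oplus\q$ be a symmetric pair with $\q$ free of finite rank,
and put
$$
J=\Ber_\q\left(\frac{\sh(\ad y)}{\ad y}\right).
$$
i) There is exactly one $\g$-invariant element $\mathbf D_{G/H}\in\CK$
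whose value at the origin is the canonical element of
$\Ber((\g/\h)^*)\otimes\Ber(\g/\h)$. It satisfies
$\beta^*(\mathbf D_{G/H})=J\,\mathbf d_\q$.

ii) If (\ref{eq:unim}) holds, the $\g$-invariants of $K(F(G/H))$ form
a free $\K$-module with a basis $D_{G/H}$ such that
$\beta^*(D_{G/H})=J\,d_\q$.
\end{theorem}

\medskip
\noindent{\bf The method.}
For $a\in\g$ we write
$$
a\,e^y=\partial_\alpha(e^y)+e^y\,\theta ,
$$
where $\alpha$ is a vector field on $\q$ and $\theta$ is a function
with values in $\h$. We differentiate this identity once, reduce
modulo $\h$, and take the supertrace. The result is the equation which
says that $J\,\mathbf d_\q$ is invariant (proposition \ref{prop:key}).
\emph{We never need closed formulas for $\alpha$, for $\theta$, or for
the divergence of $\alpha$.} The involution is used only at the end,
to replace $\frac{1-e^{-t}}t$ by its even part. So we also obtain the
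Jacobian for an arbitrary subalgebra $\h$ with $\g/\h$ free of finite
rank (theorem \ref{theo:general}), a problem raised in
\cite[\S3.5]{DP}.

\medskip
\noindent{\bf Relation with earlier proofs.}
The only earlier proof of theorem \ref{theo:main} in this generality
that we know of is that of \cite{DP}. It constructs $\mathbf D_{G/H}$
by an imprimitivity theorem, determines $\alpha$ and $\theta$ by
solving two systems of three functional equations, and then computes
three supertraces and checks that they cancel. None of these steps is
needed here.

Our starting point is classical. For real symmetric spaces the
Jacobian is read off from the $\q$-component of the Maurer--Cartan
form $e^{-y}de^y$ \cite[ch.~IV, Theorem 4.1]{Helgason}. Zirnbauer
\cite[(5.14) and after]{Zirnbauer} makes a computation of this kind
for a particular symmetric superspace. The covariance of that
component is familiar from the coset construction \cite{CCWZ}, and our
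formula (\ref{eq:matrix}) is its infinitesimal form. The geometric
argument relies on the group $G$, on the quotient manifold $G/H$, and
on the description of its Berezinian bundle as an associated bundle,
which for Lie supergroups is due to Alldridge and Hilgert
\cite[Corollary 4.12]{AH}. Our simplification is to replace these
three constructions by the Leibniz rule for power series with
coefficients in $U(\g)$. One computation then gives the existence of
the invariant, its uniqueness and its value, over any $\K$.

\medskip
\noindent{\bf Results used in the text.}
We quote the elementary properties of Berezinians listed in subsection
\ref{sec:ber}, and the Poincar\'e--Birkhoff--Witt theorem stated in
subsection \ref{sec:coord}. Both are already needed to define the
Jacobian. No result of \cite{DP} is used, and nothing is assumed about
the $\K$-module $\h$.

\section{Formal functions and Berezinians.}

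This section fixes notations. Modules are $\mathbb Z/2\mathbb Z$-graded
and the rule of signs is in force.

\subsection{Notations for formal functions.}\label{sec:functions}
Let $\q$ be a free $\K$-module with homogeneous basis $e_1,\dots,e_n$.
A formal function on $\q$ with values in a $\K$-module $N$ is an
element of $\Hom(S(\q),N)$. Since $\K$ is a $\Q$-algebra, this space is
the module $N[[x]]$ of formal series in $x^1,\dots,x^n$, and the
products defined by the coproduct of $S(\q)$ are the usual products of
series. We put $F=\K[[x]]$. Linear maps between $\K$-modules are
applied to series coefficient by coefficient. The generic point
$y=\sum e_ix^i\in\q[[x]]$ is even.

A continuous derivation of $F$ acts in every $N[[x]]$, the elements of
$N$ being constants. For $v\in\q[[x]]$, let $\partial_v$ be the one
such that $\partial_v y=v$. The map $v\mapsto\partial_v$ is an
$F$-linear isomorphism of $\q[[x]]$ onto the module $\CT(F)$ of
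continuous derivations.

For an even $\alpha\in\q[[x]]$, we denote by $\alpha'$ the even
$F$-linear endomorphism $v\mapsto\partial_v\alpha$ of $\q[[x]]$. For a
constant $b\in\q$, evaluating the derivation
$[\partial_b,\partial_\alpha]$ on $y$ gives
\begin{equation}\label{eq:comm}
\partial_b\partial_\alpha=\partial_\alpha\partial_b+\partial_{\alpha'(b)} .
\end{equation}

\subsection{Berezinians and divergence.}\label{sec:ber}
We use the following facts from \cite[ch.~3]{Manin}. Let $M$ be a free
module of finite rank over a commutative superalgebra. The modules
$\Ber M$ and $\Ber M^*$ are free of rank one, dual to each other, and
compatible with extension of scalars. An even automorphism $A$ of $M$
acts in $\Ber M$ by the scalar $\Ber A$. The Lie action of an
endomorphism $X$ is $\str X$ in $\Ber M$, and $-\str X$ in $\Ber M^*$.
For $X$ even, we have $\str(A^{-1}XA)=\str X$, and
$\Ber(1+\varepsilon X)=1+\varepsilon\str X$ if $\varepsilon$ is an even
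scalar of square zero.

Let $\alpha\in\q[[x]]$ be even, and let $A$ be an even automorphism of
the $F$-module $\q[[x]]$. We denote by $\partial_\alpha A$ the
entrywise derivative of its matrix in the basis $(e_i)$. The algebra
homomorphism $1+\varepsilon\partial_\alpha:F\to F[\varepsilon]$ sends
$\Ber A$ to $\Ber(A+\varepsilon\partial_\alpha A)$. This gives Jacobi's
formula
\begin{equation}\label{eq:jacobi}
\partial_\alpha(\Ber A)=(\Ber A)\,\str(A^{-1}\partial_\alpha A).
\end{equation}

The \emph{dualizing module} of $F$ is $K(F)=\Ber_F(\CT(F)^*)$. The
basis $(\partial_{e_i})$ of $\CT(F)$ determines a translation
invariant basis $d_\q$ of $K(F)$. The Lie derivative
$\CL(\partial_\alpha)$ in $K(F)$ is induced by the bracket with
$\partial_\alpha$ in $\CT(F)$. By (\ref{eq:comm}), this bracket sends
$\partial_{e_i}$ to $-\partial_{\alpha'(e_i)}$. Hence, for $\phi\in F$,
\begin{equation}\label{eq:lie}
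\CL(\partial_\alpha)(\phi\,d_\q)
=(\partial_\alpha\phi+\phi\diverg\alpha)\,d_\q,
\quad\text{where }\diverg\alpha=\str\alpha' .
\end{equation}

\section{Formal homogeneous spaces.}

In this section $\g=\h\oplus\q$, where $\h$ is a subalgebra and $\q$
is a free submodule of finite rank. No involution is given. We
identify $\g/\h$ with $\q$ by means of the projection $\pr:\g\to\q$
along $\h$.

\subsection{Exponential coordinates.}\label{sec:coord}
The Poincar\'e--Birkhoff--Witt theorem says that \emph{for every Lie
superalgebra $\g$ over $\K$, the symmetrization
$\beta:S(\g)\to U(\g)$ is an isomorphism of coalgebras}
\cite{Cohn,Petracci}. In particular $\g\subset U(\g)$. Moreover, the
map
\begin{equation}\label{eq:pbw}
S(\q)\otimes U(\h)\to U(\g),\qquad w\otimes u\mapsto\beta(w)u,
\end{equation}
is bijective. Indeed, the symmetrizations of $\h$ and $\g$ turn it
into an endomorphism of $S(\q)\otimes S(\h)=S(\g)$ which is the
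identity plus a map lowering the degree.

Let $(V,\chi)$ be an $\h$-module. The \emph{coinduced module}
$F(G/H,V)$ consists of the $f\in\Hom(U(\g),V)$ such that
$f(uh)=\mp\chi(h)f(u)$ for $h\in\h$. An element $a\in\g$ acts by
$(af)(u)=\mp f(au)$. Here $\mp$ is the opposite of the sign given by
the rule of signs, so it is a minus sign when $h$, respectively $a$, is
even. The coproduct of $U(\g)$ makes $F(G/H)=F(G/H,\K)$ an algebra,
and $F(G/H,V)$ a module over it.

The restriction of $\beta$ to $S(\q)$ is a formal function on $\q$,
namely the even invertible series
$$
E=e^y\in U(\g)[[x]].
$$
This is the definition of $\beta$, because $y^k$ sends $b_1\cdots b_k$
to $\sum_{s\in S_k}\pm b_{s(1)}\cdots b_{s(k)}$. The pull-back by the
exponential map is
$$
\beta^*:F(G/H,V)\to V[[x]],\qquad \beta^*f=f\circ\beta|_{S(\q)}=f(E).
$$
It is bijective by (\ref{eq:pbw}), and it respects products because
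$\beta$ respects coproducts.

Thus $F(G/H)\simeq F$, and the dualizing module $K(F(G/H))$ is defined
and identified with $K(F)$. The Lie superalgebra $\g$ acts in it by
Lie derivatives, and therefore acts in the \emph{twisted dualizing
module}
$$
\CK=K(F(G/H))\otimes_{F(G/H)}F(G/H,\Ber(\g/\h)).
$$
The map $\beta^*$ identifies $\CK$ with $F\,\mathbf d_\q$, where
$\mathbf d_\q$ is the tensor product of $d_\q$ with the dual basis of
$\Ber(\g/\h)$, regarded as a constant function. The value of
$\phi\,\mathbf d_\q$ at the origin is the constant term of $\phi$ times
the canonical element of $\Ber((\g/\h)^*)\otimes\Ber(\g/\h)$.

\subsection{Differentiation of the exponential.}
Consider the even $F$-linear maps
$$
\omega=\frac{1-e^{-\ad y}}{\ad y}:\q[[x]]\to\g[[x]],
\qquad A=\pr\circ\,\omega:\q[[x]]\to\q[[x]].
$$
The constant term of $A$ is the identity, so $A$ is invertible. We put
$J=\Ber A$. It is an even element of $F$ with constant term $1$. The
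next lemma is the usual formula for the derivative of an exponential.

\begin{lemma}\label{lem:dexp}
For $v\in\q[[x]]$ we have $\partial_vE=E\,\omega(v)$.
\end{lemma}
\begin{proof}
Let $l$ and $r$ be the left and right multiplications by $y$. They
commute, $l-r=\ad y$, and $\partial_v(y^k)=\sum_{i+j=k-1}l^ir^j(v)$.
Divide by $k!$, sum over $k$, and use the identity
$\frac{e^l-e^r}{l-r}=e^l\,\frac{1-e^{-(l-r)}}{l-r}$ of $\Q[[l,r]]$.
\end{proof}

Let $a\in\g$. Since $A$ is invertible, there is a unique decomposition
\begin{equation}\label{eq:decomp}
e^{-\ad y}(a)=\omega(\alpha_a)+\theta_a
\quad\text{with }\alpha_a\in\q[[x]],\ \theta_a\in\h[[x]].
\end{equation}
It is linear in $a$ and respects parity. The left hand side is
$E^{-1}aE$, so lemma \ref{lem:dexp} gives
\begin{equation}\label{eq:basic}
aE=\partial_{\alpha_a}E+E\,\theta_a .
\end{equation}
The constant term of $\alpha_{e_i}$ is $e_i$. Hence the $\alpha_{e_i}$
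form a basis of $\q[[x]]$, and for $\phi\in F$ we have
\begin{equation}\label{eq:const}
\partial_{\alpha_a}\phi=0\ \text{ for all }a\in\g
\quad\Longleftrightarrow\quad \phi\in\K .
\end{equation}

\begin{proposition}\label{prop:key}
Let $a\in\g$ be even, $\alpha=\alpha_a$ and $\theta=\theta_a$. Then
\begin{equation}\label{eq:key}
\partial_\alpha J+J\diverg\alpha=J\,\str_{\g/\h}(\ad\theta).
\end{equation}
\end{proposition}
\begin{proof}
Let $b\in\q$. We apply $\partial_b$ to (\ref{eq:basic}). No sign
appears, because $a$, $\alpha$, $\theta$ and $E$ are even. By
(\ref{eq:comm}) and lemma \ref{lem:dexp}, we get
$$
aE\,\omega(b)=\partial_\alpha\big(E\,\omega(b)\big)
+E\,\omega(\alpha'(b))+E\,\omega(b)\,\theta+E\,\partial_b\theta .
$$
Replace $aE$ by $\partial_\alpha E+E\theta$. The two terms
$(\partial_\alpha E)\,\omega(b)$ cancel, and after multiplication by
$E^{-1}$ there remains an identity in $\g[[x]]$:
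$$
[\theta,\omega(b)]=\partial_\alpha(\omega(b))+\omega(\alpha'(b))
+\partial_b\theta .
$$
Now $\partial_b\theta$ lies in $\h[[x]]$. Also $\ad\theta$ preserves
$\h[[x]]$, so it induces an endomorphism $\Theta$ of
$(\g/\h)[[x]]=\q[[x]]$. Applying $\pr$ and letting $b$ run through the
basis $(e_i)$, we obtain
\begin{equation}\label{eq:matrix}
\Theta A=\partial_\alpha A+A\,\alpha' .
\end{equation}
Multiply on the left by $A^{-1}$ and take the supertrace. By
(\ref{eq:jacobi}), the result is
$\str\Theta=J^{-1}\partial_\alpha J+\diverg\alpha$.
\end{proof}

\subsection{The Jacobian of the exponential map.}

\begin{theorem}\label{theo:general}
Let $J=\Ber_\q\big(\pr\circ\frac{1-e^{-\ad y}}{\ad y}\big)$, as above.
The map $\beta^*$ sends the $\g$-invariants of $\CK$ onto
$\K\,J\mathbf d_\q$. If (\ref{eq:unim}) holds, it sends the
$\g$-invariants of $K(F(G/H))$ onto $\K\,Jd_\q$.
\end{theorem}
\begin{proof}
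Let $a\in\g$ be even, $\alpha=\alpha_a$ and $\theta=\theta_a$. For
$f\in F(G/H,V)$, formula (\ref{eq:basic}) gives
$$
\beta^*(af)=-f(aE)=-\partial_\alpha(\beta^*f)+\chi(\theta)\,\beta^*f .
$$
Taking $V=\K$, we see that $a$ acts in $K(F)$ by
$-\CL(\partial_\alpha)$. Taking $V=\Ber(\g/\h)$, we see that it
multiplies the constant functions with values in $V$ by
$\str_{\g/\h}(\ad\theta)$. By (\ref{eq:lie}), for $\psi\in F$,
\begin{equation}\label{eq:action}
a(\psi\,\mathbf d_\q)=\big(-\partial_\alpha\psi-\psi\diverg\alpha
+\psi\,\str_{\g/\h}(\ad\theta)\big)\,\mathbf d_\q .
\end{equation}
Since $J$ is invertible, we can write $\psi=\phi J$. By proposition
\ref{prop:key}, formula (\ref{eq:action}) becomes
\begin{equation}\label{eq:final}
a(\phi\,J\mathbf d_\q)=-(\partial_{\alpha_a}\phi)\,J\mathbf d_\q .
\end{equation}

Formula (\ref{eq:final}) holds for odd $a$ too. To see this, extend the
scalars to $\K[\eta]=\K\oplus\eta\K$, with $\eta$ an odd variable. As
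$\K[\eta]$ is free of finite rank, each of our modules $M$ is replaced
by $M\oplus\eta M$. Apply (\ref{eq:final}) to the even element
$\eta a$, and compare the coefficients of $\eta$.

By (\ref{eq:final}) and (\ref{eq:const}), the element
$\phi\,J\mathbf d_\q$ is invariant if and only if $\phi\in\K$. If
(\ref{eq:unim}) holds, then $\str_{\g/\h}(\ad\theta)=0$, so
(\ref{eq:action}) and its consequences also hold with $d_\q$ in place
of $\mathbf d_\q$.
\end{proof}

\begin{remark}
For $\h=0$ this is \cite[Theorem 2.1]{DP}. The use of formal series
in the generic point to write the action of $\g$ in coinduced modules,
for an arbitrary complement $\q$, is not new. Over a field, see
Molotkov \cite{Molotkov}, who extends earlier work of Kantor.
\end{remark}

\section{Symmetric pairs.}

We now assume that $\g=\h\oplus\q$ is the decomposition given by an
involution $\sigma$.

\subsection{The Jacobian in the symmetric case.}

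\begin{proof}[Proof of theorem \ref{theo:main}]
The operator $\ad y$ sends $\q[[x]]$ into $\h[[x]]$, and $\h[[x]]$
into $\q[[x]]$. So $\pr$ keeps exactly the even powers of $\ad y$ in
$\omega$. The even part of $\frac{1-e^{-t}}t$ is $\frac{\sh t}t$,
whence $A=\frac{\sh(\ad y)}{\ad y}$. Since $J$ has constant term $1$,
both assertions follow from theorem \ref{theo:general}.
\end{proof}

\begin{remark}
The closed formulas of \cite[Theorem 4.5]{DP}, due to Koszul
\cite{Koszul} when $\h=\g_\0$, were not needed, but they can be read
off from (\ref{eq:decomp}). For $a\in\h$ we have $\alpha_a=[a,y]$ and
$\theta_a=a$. For $a\in\q$, the identity
$e^{-t}=(1-e^{-t})\coth t-\th\frac t2$ gives
$\alpha_a=(\ad y\coth\ad y)(a)$ and $\theta_a=-\th(\ad\frac y2)(a)$.
Tuynman \cite{Tuynman} obtains formulas of this type on Lie
supergroups, also from the derivative of the exponential map.
\end{remark}

\subsection{Gorelik elements.}
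Suppose that the basis $e_1,\dots,e_q$ of $\q$ is odd and that
(\ref{eq:unim}) holds. Put $d=e_1\cdots e_q\in S(\q)$. The interior
product of $w\in S(\q)$ by $\phi\in F$ is $\phi w=\sum\phi(w_i)w_i'$,
where $\sum w_i\otimes w'_i$ is the coproduct of $w$. The map
$\phi\mapsto\phi d$ is a bijection of $F$ onto $S(\q)$, since up to
sign it sends each monomial to the complementary one.

The Berezin integral of $u\in N[[x]]=\Hom(S(\q),N)$ is $\int u=u(d)$.
It depends only on the term of degree $q$ of $u$, so it vanishes on
the image of each $\partial_{e_i}$. Let $\alpha=\sum e_i\alpha^i$ be
even, so that the $\alpha^i$ are odd. Then
$\partial_\alpha=-\sum\alpha^i\partial_{e_i}$ and
$\diverg\alpha=\sum\partial_{e_i}\alpha^i$. Therefore
\begin{equation}\label{eq:parts}
\int\big(\partial_\alpha u+(\diverg\alpha)\,u\big)
=\sum_i\int\partial_{e_i}(\alpha^iu)=0 .
\end{equation}

\begin{proof}[Proof of theorem \ref{theo:gorelik}]
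Let $I_2$ be the automorphism of $S(\q)$ equal to $2^k$ on $S^k(\q)$.
Then $E^2=e^{2y}=\beta\circ I_2$. Hence the formula
$$
\Gamma(\phi)=\int\phi\,J\,E^2=\beta\big(I_2(\phi Jd)\big)
$$
defines a bijection $\Gamma:F\to\beta(S(\q))$, which commutes with
left multiplication by scalars.

Let $a\in\g$ be even, $\alpha=\alpha_a$ and $\theta=\theta_a$. We have
$\sigma(E)=E^{-1}$ and $\sigma(\theta)=\theta$. Applying $\sigma$ to
(\ref{eq:basic}) and multiplying on both sides by $E$, we find
$E\,\sigma(a)=-\partial_\alpha E+\theta E$. Together with
(\ref{eq:basic}), this gives
$$
aE^2-E^2\sigma(a)=\partial_\alpha(E^2).
$$
By (\ref{eq:key}) and (\ref{eq:unim}), we have
$\partial_\alpha J+J\diverg\alpha=0$. So (\ref{eq:parts}), applied to
$u=\phi JE^2$, yields
$$
\ad'(a)\,\Gamma(\phi)=\int\phi\,J\,\partial_\alpha(E^2)
=-\Gamma(\partial_{\alpha_a}\phi).
$$
The equality of the two extreme terms extends to odd $a$ by passing to
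$\eta a$, as before. By (\ref{eq:const}), the invariants in
$\beta(S(\q))$ form a free $\K$-module with basis $\Gamma(1)$.
Finally, the term of degree $k$ of $J$ sends $d$ into $S^{q-k}(\q)$.
Hence $I_2(Jd)=2^qJ_2d$, and $\Gamma(1)=2^q\beta(J_2d)$.
\end{proof}

\begin{remark}
The series $E^2=E\,\sigma(E)^{-1}$ is Cartan's embedding of $G/H$ in
$G$. It takes the place of Gorelik's isomorphism \cite{Gorelik} between
$U(\g)/U(\g)\h$ and $\beta(S(\q))$, which is used in \cite{DP}. The
proof also recovers the stability of $\beta(S(\q))$ under the twisted
adjoint action \cite{ABF}. For a geometric extension of Gorelik's
theory, see Sherman \cite{Sherman}.
\end{remark}

\end{document}
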